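\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dist}{\mathbf{Dist}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\Large On Convergence to SLE$_6$:\\ \large A Short Proof for Models of the Bond--Triangular Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:} We give a short proof of the theorem of Binder, Chayes and Lei that the Exploration Process of the correlated flower models converges to SLE$_6$. The only percolation results assumed are the annulus estimate and Cardy's Formula in piecewise smooth domains, both due to Chayes and Lei. The proof uses no tightness theory for curves, no multi--arm exponents and no BK inequality. It applies to every bounded simply connected domain, whatever the dimension of its boundary.

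{\bf Keywords:} Percolation, universality, Cardy's Formula, Loewner evolution.}
\end{quote}

\section{Introduction}

After Smirnov proved Cardy's Formula for site percolation on the triangular lattice \cite{smirnov}, Chayes and Lei extended it to a family of locally correlated models, which we call the \emph{flower models} \cite{cl}. Binder, Chayes and Lei \cite{bcl1,bcl2} deduced that the Exploration Process of these models converges to SLE$_6$ in bounded domains whose boundary has Minkowski dimension less than two. This note gives a simpler proof of that theorem and removes the condition on the dimension. It rests on three observations. 1) The correlations can be removed: a flower model has the same connectivity law as a model with independent hexagons. 2) A single union bound over macroscopic clusters shows that the interface does not go deep into a pocket with a narrow mouth. 3) Consequently the tip of the interface is close to an average of interior values of the Loewner map, and this average is a continuous functional of the driving function.

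For site percolation, convergence was outlined in \cite{smirnov,icm} and proved in detail by Camia and Newman \cite{cn}; see also \cite{werner}. Those proofs, like the one in \cite{bcl1}, use the tightness theorem of Aizenman and Burchard \cite{ab} and multi--arm estimates. The most economical route now available verifies the crossing condition of Kemppainen and Smirnov and invokes their precompactness theory \cite{ks}, supplemented for rough domains by Karrila \cite{karrila}. Quantitative versions are given by Johansson Viklund \cite{jv} and by Binder and Richards \cite{br}. Sheffield and Sun \cite{ss} give another criterion, which requires driving functions in both directions. We use none of these theorems. Their role is played by Section \ref{sec:paths} and Steps II--IV of \S\ref{sec:proof}.

Several ideas are borrowed. The treatment of the driving function is that of Lawler, Schramm and Werner \cite{lsw}, applied to the crossing probability as proposed in \cite{icm}. Lemma \ref{lem:pocket} is a version of the fjord estimate of \cite{ks}, from which we take the idea of stopping the curve when a pocket forms. In the language of \cite{jv} it bounds the tip structure modulus, and both papers compare the tip with an interior value of the Loewner map. Lemma \ref{lem:cardy} is proved by the usual lowest crossing argument; compare \cite{cn,schsm}. The independent model is mentioned in \cite[\S2.1]{cl}, as a separate model. What appears to be new is its equivalence with the flower model, the union bound over clusters (which replaces tightness and also handles rough boundaries), and the averaging.

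Apart from textbook probability and conformal mapping, the proof assumes the following published results, stated precisely in \S\ref{sec:sle} and \S\ref{sec:review}:
\begin{itemize}
\item the Russo--Seymour--Welsh estimate for annuli in the flower models \cite{cl};
\item Cardy's Formula for these models in a fixed piecewise smooth domain \cite{cl};
\item the existence and transience of the SLE$_6$ trace in the half--plane \cite{rs}.
\end{itemize}
No result of \cite{bcl1} or \cite{bcl2} is used.

Section \ref{sec:limit} states the theorem and four lemmas, and derives the former from the latter. Section \ref{sec:paths} proves the lemma on pockets. Section \ref{sec:model} describes the model and proves the other three lemmas.

\section{The Scaling Limit}\label{sec:limit}

\subsection{2D Percolation: Domains and Interfaces}

The plane is tiled by hexagons of diameter $\e$, some of which are \emph{irises}. An iris and its six neighbors, the \emph{petals}, form a \emph{flower}. Flowers are disjoint. A \emph{cell} is a flower or a hexagon belonging to no flower. Each hexagon is blue or yellow, except that an iris may also be \emph{split} into a blue and a yellow half by a segment joining the midpoints of two opposite sides. The three such segments cut an iris into six \emph{kites}. A \emph{tile} is a kite or a hexagon that is not an iris. A \emph{yellow path} is a path in the interior of the yellow region.

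Section \ref{sec:model} defines two laws on these colorings: the flower model, and an \emph{independent model} in which distinct hexagons are independent. We work with the independent model unless stated otherwise. Every statement about yellow has a blue counterpart.

A \emph{lattice domain} $\Omega_\e$ is a Jordan polygon made of whole cells, so that, as in \cite{cl} and \cite[\S4.2]{bcl1}, it has no partial flowers. It has two marked boundary vertices $a_\e,c_\e$, each belonging to just one of its hexagons. We impose the boundary conditions by attaching a thin polygonal \emph{collar}, blue along the counterclockwise arc from $a_\e$ to $c_\e$ and yellow along the other arc. We count the collar as part of $\Omega_\e$ and move the marked points to its outer edge. It is taken so thin that it does not affect the convergence of domains. The Exploration Process then traces a simple curve $\gamma_\e$ inside $\Omega_\e$, from $a_\e$ to $c_\e$, with blue on its right and yellow on its left.

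Put $D_t=\Omega_\e\setminus\gamma_\e[0,t]$. The tip $\gamma_\e(t)$ and $c_\e$ divide the boundary of this \emph{slit domain} into a left (yellow) side and a right (blue) side.

A \emph{partial coloring} prescribes the colors of finitely many tiles, in a way that has positive probability. The interface begins with a given arc exactly when the tiles along that arc have the appropriate colors. Hence conditioning on $\gamma_\e[0,t]$, also at a stopping time, is conditioning on a partial coloring. This is the Domain Markov Property.

A yellow path is \emph{fresh} for a partial coloring if it avoids the collar and every hexagon containing a tile that is prescribed to be yellow. Since the yellow part of a hexagon is convex, we have:
\begin{itemize}
\item[(F)] For the partial coloring given by $\gamma_\e[0,t]$, any point at which a yellow path fails to be fresh is joined to the left side of $D_t$ by a yellow path of diameter at most $\e$.
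\end{itemize}

\subsection{SLE: Notation and Standard Facts}\label{sec:sle}

Let $\Omega$ be a bounded simply connected domain with distinct prime ends $a,c$. Fix a conformal map $\varphi$ from the upper half--plane $\HH$ onto $\Omega$ taking $0,\infty$ to $a,c$. To measure distances and take averages in $\overline\HH\cup\{\infty\}$, we identify it with the closed unit disc by the Cayley map. The symbol $|z|$ keeps its usual meaning for $z\in\HH$.

\begin{defn}
Lattice domains $\Omega_\e$ \emph{approximate} $(\Omega,a,c)$ if they lie in a fixed bounded set and there are conformal maps $\varphi_\e:\HH\to\Omega_\e$, taking $0,\infty$ to $a_\e,c_\e$, that converge to $\varphi$ locally uniformly.
\end{defn}

This is Carath\'eodory convergence with marked points, the sense in which the discretizations of \cite{bcl1,bcl2} converge.

We parametrize $\gamma_\e$ so that $\varphi_\e^{-1}(\gamma_\e[0,t])$ has half--plane capacity $2t$. Its Loewner maps satisfy $\partial_tg_t=2/(g_t-W_t)$ with a continuous driving function $W=W^\e$. The map
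\[ f_t(z)=\varphi_\e\bigl(g_t^{-1}(W_t+z)\bigr) \]
takes $(\HH,0,\infty)$ onto $(D_t,\gamma_\e(t),c_\e)$. We use four standard facts \cite{lawler,pommerenke}.
\begin{itemize}
\item[(L1)] The point $g_t^{-1}(W_t+z)\in\HH$ depends continuously on $W$, $t$ and $z\in\HH$. If $t$ and $\sup_{[0,t]}|W|$ stay bounded, these maps form a normal family whose limits are conformal maps into $\HH$.
\item[(L2)] The hull at time $t$ has diameter $O(\sqrt t+\sup_{[0,t]}|W|)$. The two sides of a simple curve are mapped by $g_t$ onto an interval containing $W_t$ of length $\ell\ge4\sqrt t$. (The Loewner equation gives $\dot\ell\ge8/\ell$.)
\item[(K)] \emph{Koebe--Beurling estimate.} If $f:\HH\to D$ is conformal and $E\subset D$ is connected, then $\diam f^{-1}(E)\le C(\diam E/|f'(i)|)^{1/2}$.
\item[(A)] \emph{Length--area inequality.} If $f$ is conformal on a domain $U$ and $\ell(\rho)$ is the length of $f(U\cap\partial B(z,\rho))$, then $\int_0^\infty\ell(\rho)^2\,d\rho/\rho\le2\pi\operatorname{area}f(U)$.
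\end{itemize}

Now let $W_t=B_{6t}$, where $B$ is a standard Brownian motion. By \cite{rs}, almost surely the limit $\Gamma(t)=\lim_{\rho\downarrow0}g_t^{-1}(W_t+i\rho)$ exists for all $t$, and $\Gamma$ is a continuous curve that generates the hulls and tends to $\infty$. Its law is scale invariant. SLE$_6$ in $(\Omega,a,c)$ is the curve $\gamma=\varphi\circ\Gamma$. This formula makes sense at the dense set of times where $\Gamma(t)\in\HH$, and the proof will show that $\gamma$ extends continuously to $(0,\infty)$.

The metric of \cite{bcl1} cuts curves off near their ends by means of a conformal coordinate. For $\gamma$ the coordinate is $\Gamma$. For $\gamma_\e$ it is $\chi_\e\circ\gamma_\e$, where we allow two choices of $\chi_\e$. One may always take $\chi_\e=\varphi_\e^{-1}$. One may also take $\chi_\e=\varphi^{-1}$ for the interior approximations of \cite{bcl2}. For these, $\Omega_\e\subset\Omega$, and $\varphi^{-1}$ carries $a_\e$, $c_\e$ and the two boundary arcs into $o(1)$--neighborhoods of $0$, $\infty$ and the two half--lines.

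\begin{defn}
For $k\ge1$, let $\gamma^k$ be the part of a curve $\gamma$ from the last time its coordinate lies in $\{|z|\le1/k\}$ until it next lies in $\{|z|\ge k\}$. Let $d$ be the Euclidean sup--norm distance between curves modulo reparametrization. For fixed weights $\lambda_k>0$ with sum one, put
\[ \Dist(\gamma_1,\gamma_2)=\sum_k\lambda_k\,d(\gamma_1^k,\gamma_2^k). \]
\end{defn}

\subsection{Statement of the Main Theorem and Lemmas}

\begin{mainthm}
Let $\Omega$ be a bounded simply connected domain with distinct prime ends $a,c$, and let $\Omega_\e$ approximate $(\Omega,a,c)$. For each of the flower models of \S\ref{sec:review}, the law of the Exploration Process in $\Omega_\e$ converges weakly, with respect to $\Dist$, to the law of chordal SLE$_6$ from $a$ to $c$ in $\Omega$.
\end{mainthm}

The first lemma allows us to work with the independent model.

\begin{lemma}[Removal of Correlations]\label{lem:indep}
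The flower model and the independent model can be coupled so that all hexagons other than irises have the same colors, and each iris makes the same connections between its petals. The two interfaces then traverse the same edges in the same order, except on the closed irises.
\end{lemma}

The second is the only a priori estimate that we need.

\begin{lemma}[One Arm]\label{lem:arm}
There are $C_0,\alpha>0$ such that, for every partial coloring $\xi$, every point $y$ and all $\e\le r<R$,
\[ \PP\bigl(\text{a fresh yellow path joins $B(y,r)$ to $B(y,R)^c$}\mid\xi\bigr)\le C_0(r/R)^\alpha. \]
\end{lemma}

For the third, let $D$ be a slit domain, let $f:\HH\to D$ be a conformal map taking $0,\infty$ to the tip and $c_\e$, and let $u,v>0$. Let $T_+$ be the infimum of the times at which the rest of the interface can be joined to the boundary arc $f((u,\infty))$ by a path in $D$ of diameter less than $2\e$. Define $T_-$ in the same way using $f((-\infty,-v))$. Write $\mathcal C_\e(f,u,v)$ for the probability of $\{T_-\le T_+\}$ given the slit, and set
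\[ F(x)=\frac{\int_0^x(s(1-s))^{-2/3}\,ds}{\int_0^1(s(1-s))^{-2/3}\,ds}. \]

\begin{lemma}[Cardy's Formula in Slit Domains]\label{lem:cardy}
Let $\e_n\to0$, and let $f_n$ be such maps onto slit domains of $\Omega_{\e_n}$. If $f_n$ converges locally uniformly to a nonconstant map and $(u_n,v_n)\to(u,v)\in(0,\infty)^2$, then
\[ \mathcal C_{\e_n}(f_n,u_n,v_n)\to F\Bigl(\frac u{u+v}\Bigr). \]
\end{lemma}

The last lemma says that the tip is never far behind a short crosscut.

\begin{lemma}[No Deep Pockets]\label{lem:pocket}
Let $G(\eta,\delta)$ be the following event. For every $t$, and every crosscut $S$ of $D_t$ with $\diam S\le\eta$ that has an endpoint on $\gamma_\e(0,t]$ and separates $\gamma_\e(t)$ from $c_\e$, the set $S\cup\{\gamma_\e(t)\}$ lies in a connected subset of $\Omega_\e$ of diameter at most $2\delta$. Then
\[ \PP\bigl(G(\eta,\delta)\bigr)\ge1-C_\delta\,\eta^\alpha\qquad(\e\le\eta\le\delta), \]
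where $C_\delta$ does not depend on $\e$ or $\eta$.
\end{lemma}

\subsection{Proof of the Main Theorem}\label{sec:proof}

There are five steps.
\begin{itemize}
\item[I.] The driving function converges to $B_{6t}$.
\item[II.] The tip is close to an average of interior points.
\item[III.] The curve converges on compact time intervals.
\item[IV.] The curve does not come back at late times.
\item[V.] The curve converges in $\Dist$.
\end{itemize}

\medskip
\noindent$\diamond$ I.] Fix a small $h>0$ and put $N=\lfloor h^{-5/2}\rfloor$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first $t>\tau_k$ with $t-\tau_k=h^2$ or $|W_t-W_{\tau_k}|=h$. Write $\Delta\tau$ and $\Delta W$ for the increments over $[\tau_k,\tau_{k+1}]$, and $\EE_k$ for the expectation given $\gamma_\e[0,\tau_k]$.

Up to time $\tau_N$, both $t$ and $|W_t|$ are bounded in terms of $h$. By (L1), Lemma \ref{lem:cardy} and compactness, for all $\e$ small enough depending on $h$,
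\begin{equation}\label{eq:uniform}
\Bigl|\mathcal C_\e(f_{\tau_k},u,v)-F\Bigl(\frac u{u+v}\Bigr)\Bigr|\le h^3
\end{equation}
holds for every possible slit, all $k\le N$ and all $u,v\in[\frac14,1]$.

Take $u\in\{\frac12,\frac13\}$ and $v=1-u$. By the Loewner equation, the prime ends $f_{\tau_k}(u)$ and $f_{\tau_k}(-v)$ equal $f_{\tau_{k+1}}(u')$ and $f_{\tau_{k+1}}(-v')$, where
\[ u'=u-\Delta W+\frac{2\Delta\tau}u+O(h^3),\qquad v'=v+\Delta W+\frac{2\Delta\tau}v+O(h^3). \]
In the coordinate $f_{\tau_k}^{-1}$, the new piece of the curve stays within $O(h)$ of $0$, by (L2). The short paths that define $T_\pm$ stay within $o(1)$ of their arcs, by (K). So neither $T_+$ nor $T_-$ occurs during this step, and these times are unchanged when we pass to the new slit domain. Therefore
\[ \mathcal C_\e(f_{\tau_k},u,v)=\EE_k\,\mathcal C_\e(f_{\tau_{k+1}},u',v'). \]
Put $m=1/u-1/v$. Then $u'/(u'+v')=u-\Delta W+2m\Delta\tau+O(h^3)$ and $F''(u)=-\frac23mF'(u)$. Taylor's formula and \eqref{eq:uniform} give
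\[ \EE_k\Bigl[\Delta W+\frac m3\bigl((\Delta W)^2-6\Delta\tau\bigr)\Bigr]=O(h^3). \]
Since $m=0$ for $u=\frac12$ and $m\ne0$ for $u=\frac13$, we obtain, with absolute constants,
\begin{equation}\label{eq:moments}
\EE_k[\Delta W]=O(h^3),\qquad\EE_k\bigl[(\Delta W)^2-6\Delta\tau\bigr]=O(h^3).
\end{equation}

Let $M_k$ be the martingale with increments $\Delta W-\EE_k\Delta W$, which are bounded by $2h$. Let $V_k$ be the sum of the first $k$ conditional variances. Because $(\Delta W)^2+\Delta\tau\ge h^2$, \eqref{eq:moments} shows that each conditional variance is at least $h^2/2$. Thus $V_N\to\infty$ as $h\to0$. Also by \eqref{eq:moments},
\[ \max_{k\le N}|W_{\tau_k}-M_k|=O(h^{1/2}),\qquad\EE\max_{k\le N}|V_k-6\tau_k|=O(h^{1/2}). \]
For the second bound we applied Doob's inequality to the martingale with increments $\Delta\tau-\EE_k\Delta\tau$, whose variance is at most $Nh^4$.

Now let $h\to0$ sufficiently slowly as $\e\to0$. The martingale invariance principle \cite{dr} says that martingales whose increments tend uniformly to zero and whose total conditional variance tends to infinity converge, when indexed by conditional variance, to standard Brownian motion. Hence $W^\e_t$ converges in law, locally uniformly, to $B_{6t}$.

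\medskip
\noindent$\diamond$ II.] We follow the curve in the plane and in the conformal coordinate at the same time. Put $\Psi_\e(z)=(z,\chi_\e(z))$, a bounded map into $\mathbb C^2$. By (K), it takes a connected set of diameter at most $2\delta\le1$ to a set of diameter at most $C\sqrt\delta$. For $0<y<1$ define
\[ X_\e(t)=\Psi_\e(\gamma_\e(t)),\qquad P^y_\e(t)=\frac1{\log(1/y)}\int_{y^2}^y\Psi_\e\bigl(f_t(i\rho)\bigr)\,\frac{d\rho}\rho. \]

Let $t\ge t_0>0$ and $\rho\le y<2\sqrt{t_0}$. The image $S_\rho$ of the semicircle $\{|z|=\rho\}$ under $f_t$ passes through $f_t(i\rho)$ and separates the tip from $c_\e$. By (L2), if it has finite length then it has an endpoint on $\gamma_\e(0,t]$. By (A), the radii for which $S_\rho$ is longer than $\eta$ have $d\rho/\rho$--measure at most $C/\eta^2$. For all other radii, on the event $G(\eta,\delta)$, the point $\Psi_\e(f_t(i\rho))$ is within $C\sqrt\delta$ of $X_\e(t)$. So on this event
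\[ \sup_{t\ge t_0}\|X_\e(t)-P^y_\e(t)\|\le C\sqrt\delta+\frac C{\eta^2\log(1/y)}. \]
Choosing first $\delta$, then $\eta$ by Lemma \ref{lem:pocket}, and then $y$, we find that for every $\theta>0$
\begin{equation}\label{eq:approx}
\lim_{y\to0}\ \limsup_{\e\to0}\ \PP\Bigl(\sup_{t\ge t_0}\|X_\e(t)-P^y_\e(t)\|>\theta\Bigr)=0.
\end{equation}

\medskip
\noindent$\diamond$ III.] Fix $0<t_0<T$. Let $P^y(t)$ be the same average of $(\varphi(w),w)$, where $w=g_t^{-1}(W_t+i\rho)$ and $W_t=B_{6t}$. The map $\Psi_\e\circ\varphi_\e$ tends to $(\varphi,\mathrm{id})$ locally uniformly in $\HH$. So by Step I and (L1), $P^y_\e$ converges in law to $P^y$ in $C[t_0,T]$, jointly for any two values of $y$.

It follows from \eqref{eq:approx} that $(P^y)$ is Cauchy in probability as $y\to0$. Call its limit $X$; it is a continuous process. By \eqref{eq:approx} again and \cite[Theorem 3.2]{billingsley}, $X_\e$ converges in law to $X$.

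Since $g_t^{-1}(W_t+i\rho)\to\Gamma(t)$ as $\rho\to0$, the second component of $X$ is $\Gamma$, and the first is $\varphi(\Gamma(t))$ whenever $\Gamma(t)\in\HH$. Thus $\gamma$ has the continuous extension announced above, and $X_\e$ converges in law to $(\gamma,\Gamma)$, locally uniformly on $(0,\infty)$.

\medskip
\noindent$\diamond$ IV.] We claim that for every $r>0$
\begin{equation}\label{eq:transient}
\lim_{T\to\infty}\ \limsup_{\e\to0}\ \PP\bigl(|\chi_\e(\gamma_\e(t))|\le r\text{ for some }t\ge T\bigr)=0.
\end{equation}
By (K), choose $\delta$ so that no connected subset of $\Omega_\e$ of diameter at most $2\delta$ meets both $\{|\chi_\e|\le r\}$ and $\{|\chi_\e|\ge2r\}$. Choose $\eta$ so that $G(\eta,\delta)$ has probability close to one. By (A), there are $R_1$, independent of $\e$, and $R\in[2r,R_1]$ such that $\Sigma=\{|\chi_\e|=R\}$ lies on an arc of length at most $\eta$.

Let $\Sigma_0$ be the component of $\Sigma$ through $\chi_\e^{-1}(iR)$. For small $\e$, no other component separates $a_\e$ from $c_\e$. Indeed, if $\chi_\e=\varphi_\e^{-1}$ there is no other component. If $\chi_\e=\varphi^{-1}$, any other component lies near $R$ or near $-R$ in that coordinate, so its two ends are on the same boundary arc.

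For large $T$, with probability close to one, $\Gamma[0,T]$ contains points of $\HH$ of modulus less than $2r$ and of modulus greater than $R_1$. By Step III, with probability close to one, $\gamma_\e[0,T]$ then has points on both sides of $\Sigma_0$, and so meets it.

Suppose this happens, and $|\chi_\e(\gamma_\e(t))|\le r$ for some $t\ge T$. Then $\Sigma\cap D_t$ separates the tip from $c_\e$. As $D_t$ is simply connected, so does one of its components $S$. If $S$ had no endpoint on $\gamma_\e(0,t]$, it would be a component of $\Sigma$ that misses the curve so far and separates $a_\e$ from $c_\e$, which we have excluded. So, by the choice of $\delta$, the event $G(\eta,\delta)$ fails. This proves \eqref{eq:transient}.

\medskip
\noindent$\diamond$ V.] By Lemma \ref{lem:indep}, the interface of the flower model can be parametrized so that at each time it is at the same point as $\gamma_\e$ or in the same closed iris. By (K), Steps III and IV hold for it too, and we now let $\gamma_\e$ denote this interface. Along any sequence $\e\to0$, use Skorokhod's representation to make the convergence in Step III almost sure.

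A real function on an interval has only countably many local extreme values. By scale invariance, the probability that a given $r>0$ is a local extreme value of $|\Gamma|$ does not depend on $r$, so it is zero.

Fix $k\ge2$, and let $0<\sigma<\sigma'<\infty$ be the times at which $\gamma^k$ begins and ends. By the preceding paragraph, $|\Gamma|$ takes values below $1/k$ at times arbitrarily shortly before $\sigma$, and values above $k$ at times arbitrarily shortly after $\sigma'$. Locally uniform convergence and \eqref{eq:transient} now imply that the corresponding times for $\gamma_\e$ converge in probability to $\sigma$ and $\sigma'$. For $k=1$ the two times coincide and the argument for $\sigma$ suffices.

Hence $d(\gamma^k_\e,\gamma^k)\to0$ in probability for every $k$. These distances are uniformly bounded, so $\Dist(\gamma_\e,\gamma)\to0$ in probability. \qed

\begin{remark}
A different normalization of $\varphi$ in the definition of $\Dist$ replaces the two semicircles by semicircles that surround $0$ but are not centered there. Step V is unchanged if $|z|$ is replaced by the homogeneous function that equals $1$ on the semicircle in question.

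If $\Omega$ is a Jordan domain and $\varphi_\e\to\varphi$ uniformly, the entire curves converge in the sup--norm. The initial piece is small by (L2) and Step I, and the final piece is small by \eqref{eq:transient}.
\end{remark}

\section{Pockets of Typical Explorer Paths}\label{sec:paths}

The interface forms a great many pockets with narrow mouths, so a union bound over pockets fails. We instead take a union bound over the large clusters that the interface would have to reach. In this section we write $\gamma$ for $\gamma_\e$.

\begin{proof}[Proof of Lemma \ref{lem:pocket}]
Fix $M\ge2$ with $C_0M^{-\alpha}\le\frac12$, and put $r=\delta/(5M)$. We may assume $\eta\le r/4$, since otherwise the bound holds for a suitable $C_\delta$.

\smallskip
\emph{Pockets.} Let $S$ be a crosscut of $D_v$ of diameter at most $\eta$ with an endpoint at the tip. We call the component $V$ of $D_v\setminus S$ that is cut off from $c_\e$ a \emph{pocket} at time $v$. Apart from $S$, its boundary lies entirely in the right side of $D_v$ or entirely in the left side. We call $V$ blue or yellow accordingly.

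Suppose that $G(\eta,\delta)$ fails because of $t$ and $S$. Let $v\le t$ be the last time at which $\gamma[0,t]$ is at an endpoint of $S$. The set $S\cup\gamma[v,t]$ is connected, so it has diameter greater than $2\delta$, and $\gamma(v,t]$ leaves $B(\gamma(v),\delta)$. Since $S$ separates $\gamma(t)$ from $c_\e$, the arc $\gamma(v,t]$ lies in the pocket $V$ that $S$ cuts off at time $v$.

The domains $\Omega_\e$ are covered by $O(r^{-2})$ discs $B(x,r)$. By symmetry it is enough to bound, for a fixed $x$, the probability of the event $E$ that this happens with $\gamma(v)\in B(x,r)$ and $V$ blue.

\smallskip
\emph{Targets.} Let $Z$ be the union of the hexagons of $\Omega_\e$ that do not meet $B(x,3r)$. A \emph{target} is a yellow cluster of the configuration in $Z$ that meets both $B(x,4r)$ and $B(x,4Mr)^c$.

Reveal the yellow clusters of $Z$ that meet $B(x,4r)$ one at a time, together with their neighboring tiles. At every stage, a target not yet found would contain a fresh yellow path from $B(x,4r)$ to $B(x,4Mr)^c$. By Lemma \ref{lem:arm}, this has conditional probability at most $\frac12$. So there are at least $j$ targets with probability at most $2^{-j}$, and \emph{the expected number of targets is at most one}.

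\smallskip
\emph{On $E$, some target lies in $V$ and is joined by a yellow path to the left side of $\Omega_\e$.} Run a yellow path just to the left of $\gamma[0,t]$, starting on the left side of $\Omega_\e$. Its part beside $\gamma(v,t]$ has a subpath in $V$ that goes from $B(x,4r)$ to $B(x,4Mr)^c$ and stays at distance more than $3r+\e$ from $x$. Since $V$ is blue, (F) shows that this subpath avoids the collar. It therefore lies in a target $K$. As $K$ is connected and meets neither $S$ nor $\gamma$, we have $K\subset V$.

\smallskip
\emph{This is unlikely for each target.} Condition on the colors in $Z$, and fix a target $K$. Explore $\gamma$ edge by edge. Stop at the first edge that contains a point $\gamma(v)\in B(x,r)$, other than its initial point, such that $K$ lies in a blue pocket at time $v$. If we stop, choose such a $v$, such a pocket $V$ and its crosscut $S$, using only what has been revealed. We have then conditioned on a partial coloring: the colors in $Z$ and those along $\gamma[0,v]$.

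A yellow path from $K$ to the left side of $\Omega_\e$ cannot meet $\gamma$, so it must leave $V$ through $S\subset B(\gamma(v),2\eta)$. By (F), until it enters $B(\gamma(v),3\eta)$ it is fresh for the colors along $\gamma[0,v]$. Moreover, $B(\gamma(v),r)$ does not meet $Z$. So the path contains a crossing from $B(\gamma(v),3\eta)$ to $B(\gamma(v),r)^c$ that is fresh for the whole partial coloring. By Lemma \ref{lem:arm}, the conditional probability of this is at most $C_0(3\eta/r)^\alpha$.

Summing over the targets and averaging over the colors in $Z$ gives $\PP(E)\le C_0(3\eta/r)^\alpha$.
\end{proof}

\section{The Model}\label{sec:model}

\subsection{Review of the Flower Model}\label{sec:review}

The irises are placed periodically, with $60^\circ$ symmetry. Number the petals of a flower cyclically by the integers modulo $6$. The yellow half of a split iris touches four consecutive petals $i,\dots,i+3$, and we call this state \emph{split $i$}. Fix $p,s\ge0$ with
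\[ 2p+3s=1,\qquad p^2\ge2s^2. \]
(Our $p$ is called $a$ in \cite{cl,bcl1}.) These conditions imply
\begin{equation}\label{eq:param}
p\ge s,\qquad(p+s)^2\ge s.
\end{equation}

In the flower model, all hexagons other than irises are colored by independent fair coins. Given their colors, the irises are independent. If exactly three petals are yellow and exactly two of these are adjacent, the petals form a \emph{trigger}, and the iris is blue or yellow with probability $\frac12$ each. Otherwise the iris is blue or yellow with probability $p$ each, and is in each of three split states with probability $s$. These three states differ by rotations through $120^\circ$, so they are the splits $i$ of one fixed parity. The case $s=0$ is site percolation on the triangular lattice.

We import two results about this model from \cite{cl}.
\begin{itemize}
\item[(R)] \cite[Theorem 3.10(iii)]{cl} An annulus of fixed shape contains a surrounding circuit of either given color with probability bounded below, uniformly in the scale. Since cells are independent, there are $C,\alpha>0$ such that a path of a given color joins $B(y,r)$ to $B(y,R)^c$ with probability at most $C(r/R)^\alpha$, for $\e\le r<R$.
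\item[(C)] \cite[Theorem 2.4]{cl} Let $Q$ be a piecewise smooth Jordan domain with four marked boundary points, conformally equivalent to $(\HH;0,u,\infty,-v)$. In the approximation of $Q$ by whole cells, the probability of a blue crossing between the arcs corresponding to $(0,u)$ and $(-\infty,-v)$ tends to $F(u/(u+v))$ as $\e\to0$.
\end{itemize}
In \cite{cl}, (C) is stated in Carleson's form, for blue paths that join two sides of a conformal triangle and separate a point $z$ from the third. When $z$ is near the fourth marked point, this event and the crossing event differ only if a long blue path comes near that point. So (R) gives the form above.

\subsection{The Independent Model}

In the independent model, the hexagons other than irises are again colored by fair coins. Each iris, independently of everything else, is blue or yellow with probability $p$ each, and is in each of the \emph{six} split states with probability $s/2$. There are no triggers, and the two colors play symmetric roles.

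\begin{proof}[Proof of Lemma \ref{lem:indep}]
Fix the colors of the petals of a flower. Call a maximal set of consecutive yellow petals a \emph{run}. The iris determines a partition of the runs, by joining some of them. By planarity, this partition also determines the blue connections, and the way in which the interfaces arriving at the iris are paired. So it suffices to show that the partition has the same law in both models. With fewer than two runs there is nothing to prove.

With two runs, there are five cases up to rotation and reflection:
\begin{center}
\begin{tabular}{l|l|c}
yellow petals & splits joining the two runs & probability of joining\\ \hline
$1,3$ & $6,1$ & $p+s$\\
$1,4$ & $1,4$ & $p+s$\\
$1,3,4$ (trigger) & $6,1,4$ & $p+3s/2$\\
$1,3,4,5$ & $6,1,4,5$ & $p+2s$\\
$1,2,4,5$ & $1,2,4,5$ & $p+2s$
\end{tabular}
\end{center}
The last column is computed in the independent model. In each row other than the trigger, exactly half of the listed splits have each parity, and this remains true after a rotation or reflection. So the flower model gives the same probability. For the trigger it gives $\frac12$, which equals $p+3s/2$.

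With three runs, the petals alternate. A yellow iris joins all three runs, a blue iris joins none, and a split joins exactly two. Each pair is joined by two consecutive splits, one of each parity, so it has probability $s$ in both models.
\end{proof}

In particular, (R) and (C) hold for the independent model.

\subsection{The Conditional One--Arm Bound}

For site percolation Lemma \ref{lem:arm} is immediate from (R), because a fresh path uses only unprescribed hexagons. In general, we must check that an iris with some kites known to be blue is no more useful to yellow than an unconditioned iris.

\begin{proof}[Proof of Lemma \ref{lem:arm}]
Let $\omega$ have the law conditioned on $\xi$. We construct an unconditioned configuration $\omega'$ in which every fresh yellow connection of $\omega$ between hexagons other than irises is present. The lemma then follows from (R), with the radii changed by at most $\e$.

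Copy into $\omega'$ every hexagon in which $\xi$ prescribes nothing. Resample independently the prescribed hexagons that are not irises, and the irises with a kite prescribed to be yellow. Fresh yellow paths use none of these resampled hexagons.

There remain the irises in which a nonempty set $J$ of kites is prescribed to be blue, and nothing else is prescribed. Condition on the petals of such an iris, and form runs from the \emph{unprescribed} yellow petals. We want to couple the conditioned iris with an unconditioned one that induces a coarser or equal partition of these runs. By Strassen's theorem on monotone couplings, it suffices to prove
\begin{equation}\label{eq:dom}
\PP(U\mid J\text{ blue})\le\PP(U)
\end{equation}
for every nonempty set $U$ of partitions that is closed under coarsening and does not contain the finest partition.

Let $k$ be the number of splits that give a partition in $U$. Let $m\le3$ be the number of splits in which $J$ is blue, and let $j$ be the number of splits with both properties. Then
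\[ \PP(U)=p+\frac{ks}2,\qquad\PP(U\mid J\text{ blue})=\frac{js/2}{p+ms/2}. \]
If $j=0$ there is nothing to prove. Otherwise $k\ge2$, by the list of cases in the preceding proof.

If $j\le2$, then \eqref{eq:param} gives
\[ \PP(U\mid J\text{ blue})\le\frac s{p+s}\le p+s\le\PP(U). \]
If $j=3$, then $m=3$ and the conditional probability is $3s$. The value $k=3$ occurs only in the trigger row of the table. There, splits $1$ and $4$ are color reversals of each other, so $J$ cannot be blue in both, and $j\le2$. Hence $k\ge4$ and $\PP(U)\ge p+2s\ge3s$. This proves \eqref{eq:dom}.

Make these couplings independently for different irises. Given all the other hexagons, each of these irises has its unconditioned law in $\omega'$. So $\omega'$ has the law of the independent model.
\end{proof}

\subsection{Cardy's Formula in Slit Domains}

\begin{proof}[Proof of Lemma \ref{lem:cardy}]
All probabilities are conditional on the slit. We show that
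\begin{equation}\label{eq:half}
\limsup_{n\to\infty}\PP(T_+\le T_-)\le1-F\Bigl(\frac u{u+v}\Bigr).
\end{equation}
The same argument, with the colors and the two directions exchanged, gives $\limsup\PP(T_-\le T_+)\le F(u/(u+v))$. One of the two events always occurs, so the lemma follows.

Map a rectangle $\Pi=(0,L)\times(0,1)$ conformally onto $\HH$ so that its bottom, right, top and left sides go to $(-v,0)$, $(0,u)$, $(u,\infty)$ and $(-\infty,-v)$. Composing with $f_n$ gives maps $\psi_n$ from $\Pi$ onto the slit domains, which converge locally uniformly to a conformal map $\psi$. We view the slit domains in the coordinate $\psi_n^{-1}$. By (K), a connected set of Euclidean diameter $O(\e_n)$ has diameter $o(1)$ in $\Pi$.

\smallskip
\emph{A yellow crossing of $\Pi$.} Suppose $T_+\le T_-$. Run a yellow path just to the left of the interface, from the tip until time $T_+$. Let $\pi$ be its part after the last point at which it fails to be fresh. By (F), that point is joined to $f_n((-\infty,0])$ by a path of diameter at most $\e_n$. Since $T_-$ has not occurred earlier, this path lands in $f_n([-v_n,0])$. So $\pi$ is a fresh yellow path from within $o(1)$ of the bottom of $\Pi$ to within $o(1)$ of the top.

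\smallskip
\emph{A blue crossing of a smaller rectangle.} Fix a small $\theta>0$ and a much smaller $r>0$. The domain
\[ Q=\psi\bigl((r,L-r)\times(\theta,1-\theta)\bigr) \]
is piecewise smooth and does not depend on $n$. Let $Q_n$ be its approximation by whole cells. For large $n$, $Q_n$ lies in the slit domain and is unexplored, and its sides converge uniformly in $\Pi$ to those of the smaller rectangle. By (C), the probability that $Q_n$ has a blue left--right crossing converges, and the limit tends to $F(u/(u+v))$ as $r,\theta\to0$. It remains to show that the two crossings are unlikely to coexist.

\smallskip
\emph{Coexistence forces an arm.} Reveal the yellow clusters of $Q_n$ that touch its bottom, and the tiles of $Q_n$ adjacent to these clusters or to the bottom. This decides whether the blue crossing exists. If it does, we have found the lowest one, $\lambda$, and all the revealed yellow tiles lie below it.

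Extend $\lambda$ to a crosscut of $\Pi$ by two arcs outside $Q_n$, of diameter less than $2r$, ending at points $x_1,x_2$ on the vertical sides. By (A), there is a semicircle $S_j$ about $x_j$, with radius in $(2r,\sqrt r)$, whose image under $\psi_n$ has length at most $\ell=C/\sqrt{\log(1/r)}$. All these choices depend only on what has been revealed.

The path $\pi$ cannot cross $\lambda$, so it meets one of the two extensions. After its last visit to them it stays above the crosscut. This final part is therefore fresh for the enlarged partial coloring. It meets $S_1$ or $S_2$ and then travels a distance at least $\theta/2$ in $\Pi$. By (K), the latter piece has Euclidean diameter at least some $\kappa>0$ that depends on $\theta$ but not on $r$ or $n$.

By Lemma \ref{lem:arm}, applied to two discs of radius $\ell$ that contain $\psi_n(S_1)$ and $\psi_n(S_2)$, the conditional probability of such a path is at most $C(\ell/\kappa)^\alpha$. Letting $n\to\infty$, then $r\to0$, then $\theta\to0$, we obtain \eqref{eq:half}.
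\end{proof}

\end{document}
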